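\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ko}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\title{KMS states and Dixmier traces from spectral triples:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Goffeng, Rennie and Usachev that associates a KMS state with an $\mathrm{Li}_1$-summable semifinite spectral triple and, under a Weyl law, identifies it with a Dixmier trace. The KMS condition comes from two identities for entire elements, and needs no analyticity hypothesis on the triple. For the Dixmier trace formula, Ky Fan's inequality shows that one side dominates the other. Both sides are states, so they are equal.
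\end{abstract}

\tableofcontents

\parskip=6pt
\parindent=0pt

\section{Introduction}

Summability of a spectral triple $(\A,\cH,\D)$ has measure theoretic consequences for the $C^*$-closure $A$ of $\A$. Connes \cite{Con} obtained a tracial state from finite summability, and Voiculescu \cite{Voi} obtained one under weaker growth conditions. When the spectrum of $\D$ grows exponentially, $A$ need not have a trace. Goffeng, Rennie and Usachev \cite[Theorem 1]{GRU} showed that one gets a KMS state instead, by letting the Gibbs states of the positive part of $\D$ approach their critical temperature. They also showed that, under a Weyl law, this state is given by a Dixmier trace.

In this paper we prove both statements directly. The proofs use the spectral theorem and textbook properties of singular values and regularly varying functions. They use no Tauberian theorem, no zeta function and no earlier heat kernel formula for Dixmier traces.

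\subsection{Main results}

Fix a unital semifinite spectral triple $(\A,\cH,\D,\cN,\Tau)$ and write
$$
P:=\chi_{[0,\infty)}(\D),\qquad \rho_t:=P\e^{-t\D},\qquad Z(t):=\Tau(\rho_t),\qquad \sigma_s(x):=\e^{is\D}x\e^{-is\D}.
$$
Following \cite{GRU}, $\D$ has \emph{positive $\Tau$-essential spectrum} if there is a $\beta\in[0,\infty)$ such that $Z$ is finite on $(\beta,\infty)$ and $Z(t)\to\infty$ as $t\searrow\beta$. This critical value is then $\beta=\inf\{t>0:Z(t)<\infty\}$. For $t>\beta$ and an extended limit $\omega$ as $t\to\beta$, we have states on $\cN$ given by
$$
\phi_t(x):=\frac{\Tau(x\rho_t)}{Z(t)}=\frac{\Tau(PxP\e^{-t\D})}{\Tau(P\e^{-t\D})},\qquad \phi_\omega(x):=\lim_{t\to\omega}\phi_t(x).
$$
The name $A_\D$ is given to two algebras in \cite{GRU}, one in the introduction and one in Subsection 3.2. We treat both, and denote them by
$$
A_\D:=C^*\Big(\bigcup_{s\in\R}\sigma_s(A)\Big),\qquad
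A_\D^+:=C^*\Big(\bigcup_{s\in\R}\sigma_s(PAP)+P\Ko_\cN P\Big)\Big/P\Ko_\cN P.
$$

The Weyl law concerns the non-negative spectrum of $\D$ arranged in increasing order,
$$
\lambda(u):=\inf\{r\geq0:\Tau(\chi_{[0,r]}(\D))>u\},\qquad u>0.
$$
Call a decreasing function $\psi:[0,\infty)\to(0,\infty)$ \emph{admissible} if it is regularly varying of index $-1$, its primitive $\Psi(t):=\int_0^t\psi(s)\,\dd s$ is unbounded, and
\begin{equation}
\label{exp}
\lim_{t\to\infty}\frac{t^{\alpha-1}\psi(t^\alpha)}{\psi(t)}\quad\mbox{exists for every }\alpha>0.
\end{equation}
Such a function turns an extended limit $\omega$ as $t\to\infty$ into an extended limit as $t\to0$, namely
\begin{equation}
\label{tilde}
\tilde\omega(f):=\lim_{t\to\omega}\frac1{\Psi(t)}\int_0^tf(1/s)\,\psi(s)\,\dd s.
\end{equation}

\begin{mainthm}
\label{main}
Let $(\A,\cH,\D,\cN,\Tau)$ be a unital semifinite spectral triple with positive $\Tau$-essential spectrum and critical value $\beta$.
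\begin{enumerate}
\item For every extended limit $\omega$ as $t\to\beta$, the state $\phi_\omega$ is KMS for $\sigma$ at inverse temperature $\beta$, both on $A_\D$ and on $A_\D^+$. If $\beta=0$, it is a tracial state on $A$.
\item Suppose that $\lambda(u)\sim\psi(u)^{-1/d}$ as $u\to\infty$, with $d>0$ and $\psi$ admissible. Then $\beta=0$, and for every exponentiation invariant extended limit $\omega$ as $t\to\infty$,
$$
\phi_{\tilde\omega}(a)=\Tau_{\omega,\psi}\big(PaP(1+\D^2)^{-d/2}\big),\qquad a\in\cN.
$$
This equals $\Tau_{\omega,\psi}(Pa(1+\D^2)^{-d/2})$ whenever the latter is defined, in particular for representatives $a\in P\cN P$ of elements of $A_\D^+$.
\end{enumerate}
\end{mainthm}

Part 1 is proved in Corollary \ref{cor:kms} (see page \pageref{cor:kms}) and part 2 in Theorem \ref{thm:dix} (see page \pageref{thm:dix}).

\begin{rmk}
Theorem \ref{main} contains \cite[Theorem 1]{GRU}, and omits three of its hypotheses. These are $\beta$-analyticity, the convergence of $t^2\psi(t)/\psi^{-1}(1/t)$ to a positive limit, and $\mathrm{Li}_1$-summability of the negative part of $\D$.
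\end{rmk}

\begin{rmk}
Three conventions need comment when comparing the two statements.
\begin{enumerate}
\item Our $\lambda(u)$ is written $\mu_\Tau(u,P_\D\D)$ in \cite{GRU}. The Weyl law is used there in the form $\mu_\Tau(u,P(1+\D^2)^{-d/2})\sim\psi(u)$, which is equivalent to ours by \eqref{quantile} below.
\item The functional \eqref{tilde} is written $\omega\circ(JM_\Psi J)$ there, with $M_\Psi$ the $\psi$-weighted mean and $(Jf)(t)=f(1/t)$. The outer $J$ is read as moving the limit between $\infty$ and $0$.
\item Unboundedness of $\Psi$ is implicit in \cite{GRU}, where $\tilde\omega$ is required to be an extended limit: for bounded $\Psi$ we would have $\tilde\omega(\chi_{(1,\infty)})>0$. It is also necessary for the formula. For bounded $\Psi$, the case $a=1$ would read $\Psi(\infty)=\Tau(P(1+\D^2)^{-d/2})$, and increasing $\psi$ on $[0,1]$ changes only the left side.
\end{enumerate}
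\end{rmk}

\subsection{Connection to earlier work}

The proof of part 1 in \cite[Subsection 3.2]{GRU} goes through a Toeplitz extension. It rests on the compactness of $[P,a]$, obtained from an operator inequality and a doubling argument, and it assumes a generating set of analytic elements. We keep the observation from \cite{GRU} that $\phi_\omega$ vanishes on compact operators. We then follow the classical proof that limits of KMS states are KMS, with entire elements supplied by Gaussian smoothing \cite[Sections 2.5.3 and 5.3.1]{BR}. The analytic continuation that gives the Gibbs identity also shows that $(1-P)bP$ is trace class for entire $b$. This is a form of the familiar off-diagonal decay of analytic observables, and it replaces the commutator estimate.

The larger saving is in part 2. The proof in \cite[Section 4]{GRU} finds the asymptotics of $Z$ from Karamata's theorem and commutes $M_\Psi$ past exponentiation. It then changes the heat kernel by two applications of a variant of \cite[Theorem 8.5.1]{LSZ}, and ends with the heat kernel formula of Gayral and Sukochev \cite[Theorem 4.7]{GS}. That formula is in turn deduced from their zeta function formula on Lorentz ideals with an extrapolation description. These results apply without any Weyl law, which is more than is needed here. We keep only the asymptotics of $Z$, which we prove by dominated convergence. The other steps are replaced by one use of Ky Fan's inequality \cite{Fan}, whose two-line proof is included.

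Writing a negative power as an integral of heat operators is a standard device. Carey, Phillips and Sukochev \cite[Section 4]{CPS} used it to prove a heat kernel formula without zeta functions, for $a=1$ and singular values $O(1/t)$; see also \cite[Section 5]{SSZ}. What we add is that, for $a\geq0$, the truncated integral is a test operator for Ky Fan's inequality, and that the reverse inequality is automatic.

Among later papers, Hekkelman and McDonald \cite{HM} relate $\phi_\omega$ and the Dixmier trace to spectral truncations when $\cN=\mathbb B(\cH)$, using formulas from \cite{LSZ} for the Dixmier trace. Ponge and Tian \cite{PT} study Dixmier traces on weak ideals under nonclassical Weyl laws, and Gerontogiannis and Goffeng \cite{GG} compute limits of heat traces on Cuntz--Krieger algebras. We know of no proof of the general theorem other than that in \cite{GRU}.

\subsection{Structure of the paper}

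Section \ref{sec:prelim} lists the definitions and standard facts that we use. Section \ref{sec:kms} proves the KMS condition and Section \ref{sec:dix} proves the Dixmier trace formula. The last two sections can be read independently.

\subsection{Notations}

\begin{tabular}{ll}
$\Ko_\cN$ & the $\Tau$-compact operators, i.e.\ the norm closure of the trace class ideal of $\cN$\\
$P^\perp$ & the projection $1-P$\\
$\mu(u,x)$ & the singular value function $\inf\{r\geq0:\Tau(\chi_{(r,\infty)}(|x|))\leq u\}$ of $x\in\cN$\\
$\cL_\psi$ & the ideal $\{x\in\cN:\mu(u,x)=O(\psi(u))\}$\\
$f\sim g$ & $f/g\to1$ at infinity
\end{tabular}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Semifinite spectral triples and entire elements}
\label{sub:entire}

Let $\cN\subseteq\mathbb B(\cH)$ be a von Neumann algebra with a faithful normal semifinite trace $\Tau$. In a unital semifinite spectral triple, $\D$ is self-adjoint and affiliated with $\cN$, with $(1+\D^2)^{-1/2}\in\Ko_\cN$. The $*$-algebra $\A\subseteq\cN$ contains $1$, and its elements preserve the domain of $\D$ and have bounded commutators with $\D$.

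Let $\cC$ be the $\sigma$-invariant $C^*$-algebra of those $x\in\cN$ for which $s\mapsto\sigma_s(x)$ is norm continuous. It contains $P$. It also contains $A$, since differentiating on the domain of $\D$ gives $\|\sigma_s(a)-a\|\leq|s|\,\|[\D,a]\|$ for $a\in\A$.

An element $b$ is \emph{entire} if $s\mapsto\sigma_s(b)$ extends to an entire function $z\mapsto\sigma_z(b)$. In any $\sigma$-invariant $C^*$-subalgebra $B\subseteq\cC$, the entire elements form a $*$-subalgebra preserved by all $\sigma_z$. It is dense, because each $x\in B$ is the norm limit of the entire elements
$$
\sqrt{n/\pi}\int_\R\e^{-ns^2}\sigma_s(x)\,\dd s\in B.
$$
A state $\phi$ is \emph{KMS at inverse temperature $\beta$} if $\phi(ab)=\phi(\sigma_{-i\beta}(b)a)$ for all $a,b$ in a dense invariant $*$-algebra of entire elements. For $\beta=0$ this says that $\phi$ is a trace.

\subsection{Regular variation}
\label{sub:rv}

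A positive measurable function $f$, defined near infinity, is \emph{regularly varying} if $f(\alpha x)/f(x)$ has a limit in $(0,\infty)$ as $x\to\infty$, for each $\alpha>0$. We use three basic facts \cite[Theorems 1.4.1, 1.5.2 and 1.5.6]{BGT}. The limit is $\alpha^r$ for some $r\in\R$, called the index. The convergence is locally uniform in $\alpha$. Finally, for each $\epsilon>0$ there is an $x_0$ for which Potter's bounds hold:
\begin{equation}
\label{potter}
\tfrac12\alpha^{r-\epsilon}\leq f(\alpha x)/f(x)\leq2\alpha^{r+\epsilon},\qquad\alpha\geq1,\ x\geq x_0.
\end{equation}
In particular $f(x)=x^{r+o(1)}$.

\subsection{Singular values and Dixmier traces}

We use that $\mu(u,x^*x)=\mu(u,xx^*)$, and that $\Tau(f(S))=\int_0^\infty f(\mu(u,S))\,\dd u$ for $S\geq0$ and $f$ continuous and non-decreasing with $f(0)=0$; see \cite[Section 2]{FK}. Since $\lambda$ is the quantile function of the measure $I\mapsto\Tau(\chi_I(\D))$ on $[0,\infty)$, we have
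\begin{equation}
\label{quantile}
Z(t)=\int_0^\infty\e^{-t\lambda(u)}\,\dd u,\qquad\mu\big(u,P(1+\D^2)^{-d/2}\big)=(1+\lambda(u)^2)^{-d/2}.
\end{equation}

An \emph{extended limit} as $t\to\beta$ is a state $f\mapsto\lim_{t\to\omega}f(t)$ on $L^\infty(\beta,\infty)$ that annihilates the functions tending to $0$ at $\beta$. Extended limits as $t\to\infty$ on $L^\infty(0,\infty)$ are defined likewise. Such a limit is \emph{exponentiation invariant} if $\lim_{t\to\omega}f(t^\alpha)=\lim_{t\to\omega}f(t)$ for all $f$ and all $\alpha>0$.

For admissible $\psi$, the \emph{Dixmier trace} $\Tau_{\omega,\psi}$ is the positive linear functional on $\cL_\psi$ with
$$
\Tau_{\omega,\psi}(S)=\lim_{t\to\omega}g_S(t),\qquad g_S(t):=\frac1{\Psi(t)}\int_0^t\mu(u,S)\,\dd u,\qquad0\leq S\in\cL_\psi;
$$
see \cite{Dix,LSZ}. Beyond its definition we use only that it is a trace: $\Tau_{\omega,\psi}(xY)=\Tau_{\omega,\psi}(Yx)$ for $x\in\cN$ and $Y\in\cL_\psi$.

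\section{KMS states from the positive part of the spectrum}
\label{sec:kms}

In this section $\D$ has positive $\Tau$-essential spectrum with critical value $\beta$, and $\omega$ is an extended limit as $t\to\beta$.

\begin{lemma}
\label{lem:two}
For entire $b\in\cN$ and $t>0$,
$$
P\sigma_{it}(b)\rho_t=\rho_tbP\qquad\mbox{and}\qquad(P^\perp\e^{t\D})\,\sigma_{it}(b)\rho_t=P^\perp bP.
$$
\end{lemma}

\begin{proof}
The contractions $U(z):=P\e^{iz\D}$ and $V(z):=P^\perp\e^{-iz\D}$ are strongly continuous for $\mathrm{Im}\,z\geq0$ and holomorphic for $\mathrm{Im}\,z>0$. For real $z$, the definition of $\sigma_z$ gives
$$
P\sigma_z(b)U(z)=U(z)bP,\qquad V(z)\sigma_z(b)U(z)=P^\perp bP.
$$
A holomorphic function on the upper half-plane that extends continuously by zero to $\R$ vanishes, by Schwarz reflection. Applying this to matrix coefficients, both identities hold at $z=it$.
\end{proof}

\begin{thm}
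\label{thm:kms}
The state $\phi_\omega$ vanishes on $\Ko_\cN$, and $\phi_\omega(ab)=\phi_\omega(\sigma_{-i\beta}(b)a)$ for all entire $a,b\in\cN$.
\end{thm}

\begin{proof}
For trace class $x$ we have $|\phi_t(x)|\leq\Tau(|x|)/Z(t)\to0$ as $t\searrow\beta$. The first claim follows by norm continuity.

For $t>\beta$, the first identity of Lemma \ref{lem:two} gives
$$
\Tau(aP\sigma_{it}(b)\rho_t)=\Tau(a\rho_tbP)=\Tau(bPa\rho_t).
$$
Divide by $Z(t)$ and apply $\omega$. Since $\sigma_{it}(b)\to\sigma_{i\beta}(b)$ in norm, we get
\begin{equation}
\label{withP}
\phi_\omega(aP\sigma_{i\beta}(b))=\phi_\omega(bPa).
\end{equation}
The second identity, with any $t>\beta$, shows that $P^\perp cP$ is trace class for every entire $c$. As $P\rho_t=\rho_t$, it follows that $\phi_\omega(xP^\perp c)=\phi_\omega(xP^\perp cP)=0$ for all $x\in\cN$. So $P$ can be deleted from both sides of \eqref{withP}. Now replace $b$ by $\sigma_{-i\beta}(b)$.
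\end{proof}

\begin{corl}
\label{cor:kms}
The state $\phi_\omega$ is KMS at inverse temperature $\beta$ on $A_\D$ and on $A_\D^+$. If $\beta=0$, it is tracial on these algebras and on $A$.
\end{corl}

\begin{proof}
Both $A_\D$ and $B:=C^*(\bigcup_s\sigma_s(PAP))$ are invariant $C^*$-subalgebras of $\cC$, so their entire elements are dense. Since $\phi_\omega(1)=\phi_\omega(P)=1$, Theorem \ref{thm:kms} shows that $\phi_\omega$ restricts to a KMS state on each. It vanishes on $\Ko_\cN$, and so descends to a KMS state on $B/(B\cap\Ko_\cN)=A_\D^+$. For $\beta=0$ the KMS condition is the trace property, and $A\subseteq A_\D$.
\end{proof}

\section{The state $\phi_{\tilde\omega}$ as a Dixmier trace}
\label{sec:dix}

In this section $\psi$ is admissible, $d>0$ and $\lambda(u)\sim\psi(u)^{-1/d}$. We put
$$
T:=P(1+\D^2)^{-d/2}.
$$
By \eqref{quantile} we have $\mu(u,T)\sim\psi(u)$. Hence $T\in\cL_\psi$ and $\Tau_{\omega,\psi}(T)=1$.

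\begin{lemma}
\label{lem:asym}
There is a $\kappa\in\R$ such that
$$
\Psi(t^\alpha)\sim\alpha^\kappa\Psi(t)\quad\mbox{for all }\alpha>0,\qquad\mbox{and}\qquad Z(1/s)\sim d^\kappa\,\Gamma(d)\,s^{d+1}\psi(s).
$$
In particular $Z(1/s)=s^{d+o(1)}$, so $\D$ has positive $\Tau$-essential spectrum with $\beta=0$.
\end{lemma}

\begin{proof}
Put $L(s):=s\psi(s)=s^{o(1)}$. By \eqref{exp}, $L(s^\alpha)/L(s)$ converges for each $\alpha>0$. The limits for $\alpha$ and $1/\alpha$ have product $1$, so they are non-zero. Thus $x\mapsto L(\e^x)$ is regularly varying, and we call its index $\kappa-1$. By local uniformity,
\begin{equation}
\label{L}
L(s^{\alpha+o(1)})\sim\alpha^{\kappa-1}L(s).
\end{equation}
The first claim follows, because $\Psi(t^\alpha)=\alpha\int_0^tL(s^\alpha)\,\dd s/s$ and $\Psi$ is unbounded.

Next let $n=n(s):=d^{\kappa-1}s^dL(s)=s^{d+o(1)}$. By \eqref{L} we have $\psi(n)=L(n)/n\sim s^{-d}$, that is, $\lambda(n)\sim s$. Since $\lambda$ is regularly varying of index $1/d$, we get $\lambda(xn)/s\to x^{1/d}$ for each $x>0$. By \eqref{potter}, once $s$ is large we also have $\lambda(xn)/s\geq\frac14x^{1/(2d)}$ for all $x\geq1$. Dominated convergence in \eqref{quantile} now gives
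\[
\frac{Z(1/s)}{n}=\int_0^\infty\e^{-\lambda(xn)/s}\,\dd x\longrightarrow\int_0^\infty\e^{-x^{1/d}}\,\dd x=d\,\Gamma(d).\qedhere
\]
\end{proof}

\begin{lemma}[Ky Fan's inequality]
\label{lem:fan}
Let $S,K\in\cN$ with $S\geq0$, $0\leq K\leq1$ and $\Tau(K)\leq r<\infty$. Then $\Tau(SK)\leq\int_0^r\mu(u,S)\,\dd u$.
\end{lemma}

\begin{proof}
Let $m:=\mu(r,S)$. From $S\leq(S-m)_++m$ we get
\[
\Tau(SK)\leq\Tau((S-m)_+)+mr=\int_0^r(\mu(u,S)-m)\,\dd u+mr.\qedhere
\]
\end{proof}

\begin{thm}
\label{thm:dix}
For every exponentiation invariant extended limit $\omega$ as $t\to\infty$ and every $a\in\cN$,
$$
\phi_{\tilde\omega}(a)=\Tau_{\omega,\psi}(aT)=\Tau_{\omega,\psi}(PaT).
$$
If $Y:=Pa(1+\D^2)^{-d/2}$ belongs to $\cL_\psi$, this number is also $\Tau_{\omega,\psi}(Y)$.
\end{thm}

\begin{proof}
The second equality and the last claim follow from the trace property, since $TP=T$, $PY=Y$ and $YP=PaT$.

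Both $\phi_{\tilde\omega}$ and $a\mapsto\Tau_{\omega,\psi}(aT)$ take the value $1$ at $a=1$, and a positive functional that vanishes at $1$ is zero. So it suffices to prove that
\begin{equation}
\label{goal}
\phi_{\tilde\omega}(a)\leq\Tau_{\omega,\psi}(aT)\qquad\mbox{for }a\geq0.
\end{equation}
Fix $a\geq0$ and put $S:=T^{1/2}aT^{1/2}$. It has the same singular values as $a^{1/2}Ta^{1/2}$, so $S\in\cL_\psi$ and $\Tau_{\omega,\psi}(S)=\Tau_{\omega,\psi}(aT)$.

We test $S$ against $K_t:=Pk_t(|\D|)$, where
$$
k_t(r):=\frac{(1+r^2)^{d/2}}{\Gamma(d)}\int_0^t\e^{-(1+r)/s}\,\frac{\dd s}{s^{d+1}},\qquad r\geq0.
$$
Write $h:=1+r\geq(1+r^2)^{1/2}$. Euler's integral $\int_0^\infty\e^{-h/s}s^{-d-1}\,\dd s=\Gamma(d)h^{-d}$ shows that $k_t\leq1$. Since $\e^{-h/s}\leq\e^{-r/(2t)}\e^{-h/(2s)}$ for $s\leq t$, it also shows that $k_t(r)\leq2^d\e^{-r/(2t)}$. Therefore
\begin{equation}
\label{K}
0\leq K_t\leq1,\qquad\Tau(K_t)\leq2^dZ(1/(2t))=t^{d+o(1)}.
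\end{equation}

Tonelli's theorem, for the positive measure $I\mapsto\Tau(a^{1/2}\chi_I(\D)a^{1/2})$ on $[0,\infty)$, gives
$$
\Tau(SK_t)=\Tau(aTK_t)=\int_0^t\phi_{1/s}(a)\,w(s)\,\dd s,\qquad w(s):=\frac{\e^{-1/s}Z(1/s)}{\Gamma(d)\,s^{d+1}}.
$$
The weight $w$ is bounded on bounded intervals, and $w\sim d^\kappa\psi$ by Lemma \ref{lem:asym}. As $\Psi$ is unbounded, replacing $w$ by $d^\kappa\psi$ changes the integral by $o(\Psi(t))$. By the definition \eqref{tilde} of $\tilde\omega$,
\begin{equation}
\label{mean}
\lim_{t\to\omega}\frac{\Tau(SK_t)}{\Psi(t)}=d^\kappa\,\phi_{\tilde\omega}(a).
\end{equation}

Now let $\alpha>d$. For large $t$ we have $\Tau(K_t)\leq t^\alpha$ by \eqref{K}, so Lemmas \ref{lem:fan} and \ref{lem:asym} give
$$
\frac{\Tau(SK_t)}{\Psi(t)}\leq\frac1{\Psi(t)}\int_0^{t^\alpha}\mu(u,S)\,\dd u=(\alpha^\kappa+o(1))\,g_S(t^\alpha).
$$
Apply $\omega$. By \eqref{mean} and exponentiation invariance, $d^\kappa\phi_{\tilde\omega}(a)\leq\alpha^\kappa\Tau_{\omega,\psi}(S)$. Letting $\alpha\searrow d$ proves \eqref{goal}.
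\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BR} O. Bratteli, D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, Vols.\ 1 and 2, second edition, Springer, 1987 and 1997.

\bibitem{CPS} A. L. Carey, J. Phillips, F. Sukochev, \emph{Spectral flow and Dixmier traces}, Adv. Math. 173 (2003), 68--113.

\bibitem{Con} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989), 207--220.

\bibitem{Dix} J. Dixmier, \emph{Existence de traces non normales}, C. R. Acad. Sci. Paris 262 (1966), A1107--A1108.

\bibitem{FK} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{Fan} K. Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations I}, Proc. Nat. Acad. Sci. USA 35 (1949), 652--655.

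\bibitem{GS} V. Gayral, F. Sukochev, \emph{Dixmier traces and extrapolation description of noncommutative Lorentz spaces}, J. Funct. Anal. 266 (2014), 6256--6317.

\bibitem{GG} D. M. Gerontogiannis, M. Goffeng, \emph{Five shades of KMS: Statistical properties in the spectral geometry of Cuntz--Krieger algebras}, arXiv:2605.31390.

\bibitem{GRU} M. Goffeng, A. Rennie, A. Usachev, \emph{Constructing KMS states from infinite-dimensional spectral triples}, J. Geom. Phys. 143 (2019), 107--149. References are to arXiv:1811.06923.

\bibitem{HM} E.-M. Hekkelman, E. A. McDonald, \emph{A noncommutative integral on spectrally truncated spectral triples, and a link with quantum ergodicity}, arXiv:2412.00628.

\bibitem{LSZ} S. Lord, F. Sukochev, D. Zanin, \emph{Singular Traces: Theory and Applications}, De Gruyter, 2013.

\bibitem{PT} R. Ponge, Y. Tian, \emph{Nonclassical Weyl laws and Connes' integration for weak Lorentz ideals, I}, arXiv:2605.25591.

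\bibitem{SSZ} A. A. Sedaev, F. A. Sukochev, D. V. Zanin, \emph{Lidskii-type formulae for Dixmier traces}, arXiv:1003.1813.

\bibitem{Voi} D. Voiculescu, \emph{On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. 91 (1990), 1--36.

\end{thebibliography}

\end{document}
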